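# Kolmogorov's Superposition Theorem in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolmogorov's solution of Hilbert's 13th problem writes every continuous function of $d$ variables as a sum of $2d+1$ terms, each built from functions of one variable and addition. These functions can be made computable, but the published constructions give no polynomial bound, even for $d=2$. We treat the passage from a function to its representation as an operator, and measure its cost by second-order polynomials, following Kawamura and Cook.

We construct fixed superpositions $\Phi_0,\dots,\Phi_{2d}$ of polynomial-time functions of one variable, of total size $O(d^2)$ and depth $O(\log d)$. Every continuous $f$ on the cube equals $\sum_q g\circ\Phi_q$ for some $g$ that is computed from $f$ in polynomial time. The time is polynomial in the dimension as well as in the precision. The number $2d+1$ is optimal, and the size is of the same order as in Kolmogorov's formula.

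## 1. Introduction

Hilbert's 13th problem asks whether functions of several variables can be built from functions of fewer variables. For continuous functions it was settled by Kolmogorov and Arnold [2, 9, 10]: every continuous $f\colon[0,1]^d\to\mathbb R$ can be written as
$$
f(x)=\sum_{q=0}^{2d} g_q\Bigl(\sum_{p=1}^d\psi_{qp}(x_p)\Bigr),\tag{1}
$$
where the continuous *inner functions* $\psi_{qp}$ are fixed and only the continuous *outer functions* $g_q$ depend on $f$.

The computational value of this formula has long been disputed. Girosi and Poggio [6] objected that the outer functions may be wild even when $f$ is smooth. Lai and Shen [12] list it as an open problem to tell which $f$ have moderate ones. The functions in (1) can be chosen computable [3], but we know of no published answer to the first question about their complexity:

> Is every polynomial-time computable function of two variables a superposition of polynomial-time computable functions of one variable and addition?

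A full answer should be uniform, both in the function and in the dimension:

> The representation of every continuous $f$ can be computed from $f$ in polynomial time, and both this time and the size of the representation are polynomial in $d$.

This is a statement about an operator whose inputs may have arbitrarily bad moduli of continuity. It has a precise meaning in the framework of Kawamura and Cook [8]. There a real function is named by a string function, the size of the name records the modulus, and time is bounded by a second-order polynomial in that size.

We prove the uniform statement (Theorem 3.2), with exactly $2d+1$ outer terms and with $O(d^2)$ nodes in all, as in (1). The one concession is depth: each inner sum of (1) is replaced by a fixed superposition of depth $O(\log d)$.

Section 2 reviews earlier work and explains why the usual proofs take exponential time. Section 3 states the theorem and proves two general lemmas. Section 4 contains three constructions. The first handles boundedly many variables, the second makes the size polynomial in $d$, and the third reduces the number of outer terms to $2d+1$.

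### Notation and terminology

We use the maximum norm $|\cdot|$ on $\mathbb R^d$ and the supremum norm $\|\cdot\|$ on functions. We write $\operatorname{Lip}F$ for the Lipschitz constant and $\operatorname{osc}(F;h)=\sup_{|x-x'|\le h}|F(x)-F(x')|$. Logarithms have base 2. A scalar added to a vector is added to each coordinate.

Let $\mathbb G_n=\{0,2^{-n},2\cdot2^{-n},\dots,1\}^d$. Vectors $c\in\mathbb R^{\mathbb G_n}$ are stored as lists of their nonzero entries and measured in the $\ell^1$ norm $\|c\|_1$. We write $\mathbf 1_a$ for the basis vectors and put $\langle c,F\rangle=\sum_a c_aF(a)$.

## 2. Kolmogorov's theorem

### 2.1. Computability

Formula (1) has been refined in several ways. Lorentz [13] showed that one outer function suffices. Fridman [5] obtained Lipschitz inner functions, and Actor and Knepley [1] gave an algorithm for them. Ostrand [16] extended the theorem to compact metric spaces. The number of terms cannot be lowered, whatever the form of the inner functions:

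**Theorem 2.1** (Sternfeld [19]). *Let $d\ge2$, and let $\Phi_1,\dots,\Phi_N$ be continuous real functions on $[0,1]^d$. If every continuous function on $[0,1]^d$ has the form $\sum_i g_i\circ\Phi_i$ with continuous $g_i$, then $N\ge2d+1$.*

Constructive versions were given by Nakamura, Mines and Kreinovich [15] and by Braun and Griebel [4]. The result closest to ours is the following.

**Theorem 2.2** (Brattka [3]). *For each $d\ge2$ there are computable inner functions such that every computable $f$ has a representation (1) with computable outer functions.*

### 2.2. Complexity

The usual proofs approximate $f$ in stages. At each stage there are $2d+1$ systems of small boxes separated by gaps. Each inner sum is almost constant on the boxes of its own system and tells them apart, so an outer function can serve as a table of values. Every point lies in a box of most systems, and the error shrinks by a constant factor.

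The trouble lies in the gaps. A table for boxes of side $h$ has about $h^{-d}$ entries. While a point crosses a gap, the inner sum sweeps through many unrelated entries, and the next stage must correct the resulting noise. So the next mesh is about a power of $h$, and precision $2^{-n}$ costs exponentially many digits.

The quantitative results we know of avoid this difficulty by changing the problem. Schmidt-Hieber [17] controls the outer function but allows discontinuous inner functions. Song, Cheng, Toscano and Wang [18] give up exact equality. The bounds in [12, 14] hold for classes of $f$ defined by conditions on their outer functions.

We keep continuity and exact equality, and allow every $f$. We use Kolmogorov's shifted boxes and averaging [10] throughout. Section 4.2 also draws on his earlier idea of passing through tree-like spaces [9].

## 3. Superposition as an operator

### 3.1. Names and polynomial time

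We recall what we need from [8]. A string function $\varphi$ is *regular* if $|u|\le|v|$ implies $|\varphi(u)|\le|\varphi(v)|$. Its *size* is the function $|\varphi|$ given by $|\varphi|(|u|)=|\varphi(u)|$.

*Second-order polynomials* [7] are built from constants and the input length by addition, multiplication and application of $|\varphi|$. The class $\mathbf{FP}$ consists of the multi-valued operators computed by oracle machines within such a time bound.

A *name* of $f\in C[0,1]^d$ is a regular function supplying three things:

- the number $d$, in unary;
- a non-decreasing *modulus* $\mu$, in unary, with $\operatorname{osc}(f;2^{-\mu(n)})\le2^{-n}$;
- a $2^{-n}$-approximation of $f(x)$, for each dyadic point $x$ and each unary $n$.

This is the representation $\delta_\square$ of [8] with the dimension added. Functions on other compact intervals are named in the same way. We omit the padding that makes output names regular. Since $\|f\|\le|f(0)|+2^{\mu(0)}$, a name yields in polynomial time a unary integer $e\ge0$ with $\|f\|\le2^e$.

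A family of functions indexed by $d$, and possibly by further integers polynomially bounded in $d$, is *polynomial-time* if one algorithm computes their names in time polynomial in $d$ and the query length. For a single function this is the usual notion [11]. Operators in $\mathbf{FP}$ are closed under composition and preserve polynomial-time families.

### 3.2. The main theorem

**Definition 3.1.** A *superposition* is a directed acyclic graph whose sources are the variables $x_1,\dots,x_d$. Every other node either adds two earlier values, or applies to one earlier value a continuous function on a compact interval containing the range of that value. The *size* is the number of nodes, and the *depth* is the length of a longest path.

**Theorem 3.2.** *There is a polynomial-time family of functions $\Phi_0,\dots,\Phi_{2d}\colon[0,1]^d\to[-1,1]$, for $d\ge2$, with the following properties.*

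1. *They are computed together by a superposition of size $O(d^2)$ and depth $O(\log d)$. Its graph can be constructed in time polynomial in $d$, and its functions of one variable form a polynomial-time family.*
2. *For every $f\in C[0,1]^d$ there is $g\in C[-1,1]$ such that*
$$
f(x)=\sum_{q=0}^{2d}g\bigl(\Phi_q(x)\bigr)\qquad\text{for all }x\in[0,1]^d.\tag{2}
$$
*The multi-valued operator taking $f$ to such a $g$ is in $\mathbf{FP}$, with one machine for all $d$.*

The proof is completed in Section 4.4. The number of terms is optimal by Theorem 2.1.

Conversely, a name of $g$ gives a name of the right side of (2) in polynomial time. Hence we have two corollaries, of which the second answers the first question of the introduction.

**Corollary 3.3.** *Naming $f\in C[0,1]^d$ by $d$ together with a name of some $g$ satisfying (2) is polynomial-time equivalent to the representation of Section 3.1.*

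**Corollary 3.4.** *A family $f_d\in C[0,1]^d$ is polynomial-time if and only if it has the form (2) with a polynomial-time family $g_d$. In particular, every polynomial-time function on a cube is a superposition of polynomial-time functions of one variable and addition.*

### 3.3. From approximate to exact representations

The following lemma says that it is enough to gain $n$ digits of accuracy at a cost polynomial in $n$. The proof iterates over rapidly shrinking scales, in the manner of the Nash–Moser method.

Fix signs $s_1,\dots,s_N$. For $\Psi\colon[0,1]^d\to\mathbb R^N$ put $T_\Psi g=\sum_i s_i\,g\circ\Psi_i$. Let $n_0\ge\max\{1000,N,d\}$ and $n_{l+1}=n_l^6$.

**Lemma 3.5.** *Let $\Phi^{(-1)}=0$. Suppose that for each $l\ge0$, with $n=n_l$, we have maps $\Phi^{(l)}\colon[0,1]^d\to\mathbb R^N$ and $\Gamma_l\colon\mathbb R\to\mathbb R^{\mathbb G_n}$ as follows.*

- *(a) $\|\Phi^{(l)}-\Phi^{(l-1)}\|\le2^{-n/2}$ and $\operatorname{Lip}\Phi^{(l)}\le2^{n^5}$.*
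- *(b) Each $\Gamma_l(t)$ has at most $n^3$ nonzero entries, $\|\Gamma_l(t)\|_1\le n_0$, and $\operatorname{Lip}\Gamma_l\le2^{n^5}$.*
- *(c) For every continuous $F$, the function $S_lF(t)=\langle\Gamma_l(t),F\rangle$ satisfies*
$$\|F-T_{\Phi^{(l)}}S_lF\|\le\operatorname{osc}(F;2^{-n})+2^{-n}\|F\|.$$
- *(d) At rational arguments, $\Phi^{(l)}$ and $\Gamma_l$ can be evaluated exactly in time polynomial in $n$ and the length of the argument.*

*Then $\Phi=\lim_l\Phi^{(l)}$ is polynomial-time and has values in $[-1,1]^N$. From $f$ one can compute, in second-order polynomial time, a function $g\in C[-1,1]$ with $T_\Phi g=f$. The time bounds are polynomial in $n_0$ and otherwise depend only on the polynomial in (d).*

*Proof.* By (a), $\|\Phi-\Phi^{(l)}\|\le2\cdot2^{-n_{l+1}/2}$ for all $l\ge-1$. Together with (a) and (d), this proves the claims about $\Phi$.

Write $T=T_\Phi$. For $i<l$ we have $n_i^5\le n_l/1000$. Comparing $\Phi$ with $\Phi^{(l-1)}$ therefore gives $\operatorname{osc}(\Phi;2^{-n_l})\le5\cdot2^{-n_l/2}$. By (b) and (c),
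$$
\operatorname{osc}(TS_iF;2^{-n_l})\le2^{-n_l/3}\|F\|\quad(i<l),\tag{3}
$$
$$
\|F-TS_lF\|\le\operatorname{osc}(F;2^{-n_l})+2^{-n_l/3}\|F\|.\tag{4}
$$

Let $f$ have modulus $\mu$ and satisfy $\|f\|\le2^e$. For $t\in\mathbb N$, let $l(t)$ be the least $l$ with $n_l\ge\mu(t+1)+6(t+1)$. Let $l_0<l_1<\cdots$ be the distinct values of $l(t)$, and let $t_j$ be the largest $t$ with $l(t)=l_j$. The $t_j$ increase strictly, so $t_j\ge j$. Define
$$
f_0=f,\qquad g_j=S_{l_j}f_j,\qquad f_{j+1}=f_j-Tg_j.
$$
We claim that $\|f_{j+1}\|\le2^{e-t_j}$. By induction, $\|f_i\|\le2^e$ for $i\le j$. With $n=n_{l_j}$, the estimates (3) and (4) give
$$
\|f_{j+1}\|\le\operatorname{osc}(f;2^{-n})+(j+1)2^{e-n/3}\le2^{-t_j-1}+2^{e-t_j-1},
$$
which proves the claim. Hence $\|g_{j+1}\|\le n_02^{e-t_j}$, the series $g=\sum_jg_j$ converges uniformly, and $Tg=f$.

Now let a precision $2^{-m}$ be given. Put $t=m+e+\lceil\log n_0\rceil+3$, and define $J$ by $l_J=l(t)$. The terms with $j>J$ contribute at most $2^{-m-2}$ to $g$. The number $n_*=n_{l_J}$ is at most $\max\{n_0,(\mu(t+1)+6t+6)^6\}$. The terms with $j\le J$ have Lipschitz constant at most $2^{n_*^5+e}$ each. This gives a modulus of $g$ bounded by a second-order polynomial.

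It remains to evaluate these terms. A value of $g_j$ is a combination of at most $n^3$ values of $f_j$ at dyadic points, where $n=n_{l_j}$. Thus a value of $f_{j+1}$ needs at most $1+Nn^3\le n^5$ values of $f_j$, and magnifies their errors by at most $1+Nn_0\le n^5$. Since $\prod_{j\le J}n_{l_j}^5\le n_*^6$, the whole recursion has polynomial size. It suffices to approximate $f$ and $\Phi$ to $O(m+e+n_*^5)$ digits. ∎

### 3.4. Boxes

Put $Q=2d+1$ and $B=7Q+1$. Note that $B$ is even and $B\equiv1\pmod Q$. For $0\le q<Q$, a *$q$-box of mesh $h$* is a set
$$
A=\{x:\ x/h+q/Q-\alpha\in[2/B,1]^d\},\qquad\alpha\in\mathbb Z^d.
$$
Its *core* is defined in the same way, with $[4/B,1-2/B]$ in place of $[2/B,1]$. Its *base point* $\xi(A)$ is obtained by clamping each coordinate of $h(\alpha-q/Q)$ to $[0,1]$. Thus $|x-\xi(A)|\le h$ for all $x\in A\cap[0,1]^d$. Distinct $q$-boxes of mesh $h$ are at distance at least $2h/B$.

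**Lemma 3.6.**

1. *For each mesh, every point lies in the core of a $q$-box for at least $d+1$ values of $q$.*
2. *Let the meshes $h_i$ satisfy $h_{i+1}\le h_i/B^2$. Say that a box $A$ of mesh $h_j$ refers to every box of mesh $h_i$, $i<j$, that contains $\xi(A)$. Starting from one box and following references, one meets at most $Q$ boxes of each mesh.*

*Proof.* The complement of $[4/B,1-2/B]$ modulo 1 is an arc of length $6/B<1/Q$. So each coordinate excludes at most one $q$, which proves (1).

For (2), start from $A$ and follow references to a box of mesh $h_i$. Each intermediate box has a smaller mesh, these meshes are distinct, and each such box moves the base point by at most its mesh. Hence the final box contains a point within $2h_{i+1}$ of $\xi(A)$. Two such $q$-boxes are at distance at most $4h_{i+1}<2h_i/B$, so they coincide. ∎

Part (2) makes our recursions polynomial in $d$: we store the number attached to each box once it has been computed.

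## 4. Three constructions

### 4.1. Boundedly many variables

We first remove the noise in the gaps by cancellation. The second difference $G(u+v)-G(u)-G(v)+G(0)$ vanishes as soon as one of $u,v$ is a period of $G$. We arrange that $u$ and $v$ take turns to move. This costs exponentially many terms, so the result will be used only for $k=3$ and $k=4$.

**Theorem 4.1.** *For each fixed $k$ there are signs $s_i$ and polynomial-time functions $\psi_{ip}$ on $[0,1]$ such that from $f\in C[0,1]^k$ one can compute, in second-order polynomial time, a function $g\in C[-1,1]$ with*
$$f(x)=\sum_{i=1}^{8^k}s_i\,g\Bigl(\sum_{p=1}^k\psi_{ip}(x_p)\Bigr).$$

*Proof.* We apply Lemma 3.5 in dimension $k$, with $n_0$ a sufficiently large constant. At level $l$ put
$$
n=n_l,\quad h=2^{-n},\quad D=2^{n+1},\quad W=h/D^k,\quad r=W/(k+1).
$$
For integers $0\le a\le2^n$ let $\kappa_p(a)=(a+1)D^{p-1}W$. Let $\chi_a(x)=\chi(x/h-a)$, where $\chi$ equals 1 on $[-\frac14,\frac14]$, vanishes outside $[-\frac34,\frac34]$, and is linear in between. The $\chi_a$ sum to 1 on $[0,1]$.

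*The inner functions.* For each $p\le k$ and each parity $j\in\{0,1\}$ we define a plane curve $(u_{pj},v_{pj})$ on $[0,1]$, level by level. At level $-1$ it is zero.

Extend the curve of level $l-1$ by constants outside $[0,1]$. For $a\equiv j\pmod2$, let $(u_\pm,v_\pm)$ be its values at $(a\pm1)h$, rounded down to multiples of $h$. Write $v_*=v_-+\kappa_p(a)$. On $[(a-1)h,(a+1)h]$, the new curve interpolates linearly the following values at $x=(a+s)h$.

| $s$ | $-1$ | $-\frac34$ | $-\frac14$ | $\frac14$ | $\frac34$ | $\frac78$ | $1$ |
|---|---|---|---|---|---|---|---|
| $u$ | $u_-$ | $u_-$ | $u_-+r$ | $u_-+r$ | $u_-$ | $u_-$ | $u_+$ |
| $v$ | $v_-$ | $v_*$ | $v_*$ | $v_*$ | $v_*$ | $v_+$ | $v_+$ |

Thus at each point $x$ one of two cases holds:

- (i) $\chi_a(x)>0$ for a unique $a\equiv j$, and $(u,v)\equiv(r\chi_a(x),\kappa_p(a))\pmod h$;
- (ii) $\chi_a(x)=0$ for all $a\equiv j$, and $u$ or $v$ is a multiple of $h$.

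Suppose that the old curve has Lipschitz constant at most $L$, where $L\ge1$. Every value in the table is within $4hL$ of the old curve at every point of the interval. So the new curve is within $4hL$ of the old one and has Lipschitz constant at most $64L$. By induction we may take $L=64^l$.

An exact evaluation makes two calls to the previous level, and $2^l\le n_l$. Hence the curves converge to polynomial-time curves.

Write $\Delta_yG(t)=G(t+y)-G(t)$, and consider
$$
\sum_{j\in\{0,1\}^k}\Bigl(\prod_{p=1}^k\Delta_{u_{pj_p}(x_p)}\,\Delta_{v_{pj_p}(x_p)}\Bigr)G\,(0).\tag{5}
$$
Expanded, this is a sum of $8^k$ terms $\pm G(\sum_p\psi_{ip}(x_p))$, where each $\psi_{ip}$ is one of $0,u,v,u+v$. This defines the signs and $\Phi^{(l)}$. The estimates above give (a), and (d) for $\Phi^{(l)}$.

*The outer functions.* Let $\vartheta(s)=s^k/k!$ on $[0,k]$. Let $\vartheta$ fall linearly to 0 on $[k,k+1]$ and vanish outside $[0,k+1]$. For $a\in\{0,\dots,2^n\}^k$ put $\kappa(a)=\sum_p\kappa_p(a_p)$.

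The number $\kappa(a)/W$ has the $k$ nonzero digits $a_p+1$ in base $D$. So the intervals $[\kappa(a),\kappa(a)+W]$ lie in $[0,h]$ and have disjoint interiors. Let $\Gamma_l$ have period $h$, with
$$
\Gamma_l(t)=\sum_a\vartheta\bigl((t-\kappa(a))/r\bigr)\,\mathbf 1_{ah}\qquad(0\le t\le h).
$$
Then (b) and (d) hold.

To check (c), put $G=S_lF$ in (5) and fix $j$. If case (ii) holds for some $p$, the summand vanishes by periodicity. Otherwise (i) determines a vector $a$.

Expand the factors $\Delta_v$. In a term that omits some $v$, the argument lies, modulo $h$, in an interval $[mW,(m+1)W]$ for which $m$ has a zero digit. There $G$ vanishes. What remains is a $k$-fold difference of the polynomial $F(ah)((t-\kappa(a))/r)^k/k!$, with steps $r\chi_{a_p}(x_p)$. Hence (5) equals
$$
\sum_aF(ah)\prod_p\chi_{a_p}(x_p),
$$
which is within $\operatorname{osc}(F;h)$ of $F(x)$. ∎

### 4.2. Polynomial size

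Next we reduce functions of $d$ variables to functions of three. One real number will hold the address of a box at every scale. Two more will hold a sequence of *flags*, which say at which scales the address can be trusted. The flags are conjunctions over the $d$ coordinates, and a binary tree computes them for all scales at once.

**Theorem 4.2.** *There are maps $V_0,\dots,V_{2d}\colon[0,1]^d\to[0,1]^3$, computed by a superposition as in Theorem 3.2(1), with the following property. From $f\in C[0,1]^d$ one can compute $H_0,\dots,H_{2d}\in C[0,1]^3$ with $f=\sum_qH_q\circ V_q$, in second-order polynomial time uniformly in $d$.*

#### 4.2.1. Flags

For even $b\ge16$, let $\sigma_b$ be the distribution function of $\sum_{i\ge1}e_ib^{-i}$, where the $e_i$ are independent fair bits. It rises from 0 to 1 on $[0,\frac1{b-1}]$, and is computed by reading base-$b$ digits.

After multiplication by $b^j$, the random sum is an integer determined by $e_1,\dots,e_j$ plus a number in $[0,\frac1{b-1}]$. Hence
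$$
\sigma_b(z)\in2^{-j}\mathbb Z\quad\text{whenever the fractional part of }b^jz\text{ is at least }\tfrac1{b-1}.\tag{6}
$$
For the same reason, $\sigma_b$ grows by at most $2\cdot2^{-j}$ on an interval of length $b^{-j}$.

Let $\beta_b$ be the function of period 1 with
$$
\beta_b(z)=\sigma_b(z-2/b)-\sigma_b(z-1+2/b)\qquad(0\le z\le1).
$$
It vanishes on $[0,2/b]$, equals 1 on $[4/b,1-2/b]$, and satisfies
$$
|\beta_b(z)-\beta_b(z')|\le4|z-z'|^{1/\log b}.\tag{7}
$$

Let $\mathcal T$ be the set of sequences $y\in[0,1]^{\mathbb N}$ such that
$$
y_l>0\ \Longrightarrow\ y_k\in2^{k-l}\mathbb Z\ \text{ for all }k<l.
$$
It is closed under the termwise minimum $\wedge$ and under the shift $(\mathrm{sh}\,y)_l=y_{l+1}$. By (6), the sequence $\mathit{Flag}_b(z)=(\beta_b(b^lz))_{l\ge0}$ belongs to $\mathcal T$.

We store such a sequence in two real numbers. Put $\lambda(s)=(\min\{s,\frac12\},\max\{s-\frac12,0\})$, and define
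$$
\mathit{Enc}(y)=\sum_{l\ge0}16^{-l}\lambda(y_l)\in[0,1]^2,\qquad
\mathit{Read}(v)=\mathit{Flag}_{16}(v_1)\wedge\mathit{Flag}_{16}(v_2)\in\mathcal T.
$$
Let $\Theta=\mathit{Read}\circ\mathit{Enc}$.

**Lemma 4.3.** *Let $y\in\mathcal T$. If $y_0\in\{0,1\}$, then $\Theta(y)_0=y_0$. Moreover, $\Theta(\mathrm{sh}\,y)=\mathrm{sh}\,\Theta(y)$.*

*Proof.* If $y_0=0$, then $\mathit{Enc}(y)\in[0,\frac1{30}]^2$. If $y_0=1$, then $\mathit{Enc}(y)\in[\frac12,\frac12+\frac1{30}]^2$. This gives the first claim.

For the second, it suffices to show that $\Theta(y)_l=\Theta(\mathrm{sh}^ly)_0$. We have
$$
16^l\mathit{Enc}(y)=Z+\mathit{Enc}(\mathrm{sh}^ly),\qquad Z=\sum_{k<l}16^{l-k}\lambda(y_k).
$$
If $y_l>0$, then $Z\in\mathbb Z^2$ by the definition of $\mathcal T$, and we are done by periodicity.

If $y_l=0$, then $\Theta(\mathrm{sh}^ly)_0=0$, and it is enough to find one integer coordinate of $Z$. We may assume that some $k<l$ has $y_k>0$; take the largest. The terms of $Z$ before the $k$th are in $\mathbb Z^2$, and those after it vanish. One coordinate of $\lambda(y_k)$ is $0$ or $\frac12$, so that coordinate of $Z$ is an integer. ∎

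The function
$$
\mathit{And}(v,v')=\mathit{Enc}\bigl(\mathit{Read}(v)\wedge\mathit{Read}(v')\bigr)
$$
maps $[0,1]^4$ to $[0,1]^2$, is polynomial-time, and does not depend on $d$. By Theorem 4.1, it is a superposition of constant size of polynomial-time functions.

Take a complete binary tree of height $t=\lceil\log d\rceil$. Label its leaves by the coordinates, each occurring at least once. For $z\in\mathbb R^d$, put $\mathit{Enc}(\mathit{Flag}_B(z_p))$ at each leaf labelled $p$, and apply $\mathit{And}$ at the internal nodes. Let $v(z)$ be the value at the root, and let $\Lambda(z)=\mathit{Read}(v(z))_0$.

**Lemma 4.4.** *The function $\Lambda$ is $\mathbb Z^d$-periodic and polynomial-time, uniformly in $d$. It has the following properties.*

1. *$\mathit{Read}(v(z))_l=\Lambda(B^lz)$ for all $l$.*
2. *$\Lambda(z)=0$ if some $\beta_B(z_p)$ is 0, and $\Lambda(z)=1$ if all of them are 1.*
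3. *$|\Lambda(z)-\Lambda(z')|\le32|z-z'|^\gamma$, where $\gamma=4^{-t-1}/\log B$.*

*Proof.* The value at each node is $\mathit{Enc}(Y)$ for some $Y(z)\in\mathcal T$. At a leaf, $Y=\mathit{Flag}_B(z_p)$. At an internal node, $Y=\Theta(Y')\wedge\Theta(Y'')$, where $Y'$ and $Y''$ belong to the children. Periodicity is clear. By Lemma 4.3 and induction, $Y(Bz)=\mathrm{sh}\,Y(z)$, which gives (1). The first claim of that lemma gives (2).

For (3), use the metric $\rho(y,y')=\sum_l16^{-l}|y_l-y'_l|$. By (7),
$$
\rho\bigl(\mathit{Flag}_b(z),\mathit{Flag}_b(z')\bigr)\le5|z-z'|^{1/\log b},\qquad
\rho\bigl(\mathit{Read}(v),\mathit{Read}(v')\bigr)\le5|v-v'|^{1/4}.
$$
Also, $\mathit{Enc}$ is 1-Lipschitz. Since $10\cdot32^{1/4}\le32$, induction shows that $Y$ at height $i$ is Hölder with constant 32 and exponent $4^{-i}/\log B$. One more application of $\Theta$ gives (3).

By the same estimates, $n$ digits of $\Lambda$ are obtained by evaluating every node to $O(4^t(n+1))$ digits, and $4^t\le4d^2$. ∎

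#### 4.2.2. Addresses

Let $a(z)=\lfloor z\rfloor+\sigma_B(z-\lfloor z\rfloor)$, which is continuous. Put
$$
M_k=B^{k+1},\qquad D_k=M_k^d,\qquad w_{-1}=1,\qquad w_k=w_{k-1}/(4D_k).
$$
For $z\in[0,2)^d$ define
$$
U(z)=\sum_{p=1}^d\ \sum_{k\ge0}w_kM_k^{p-1}a(B^kz_p).
$$
The terms with a given $k$ add up to at most $w_kD_k=w_{k-1}/4$. Hence $U(z)\in[0,1]$, and $U$ is a sum of $d$ functions of one variable that form a polynomial-time family.

**Lemma 4.5.** *If $\Lambda(B^lz)>0$, then*
$$
U(z)/w_l\ \in\ D_l\mathbb Z+\sum_{p}M_l^{p-1}\bigl(\lfloor B^lz_p\rfloor+1\bigr)+[0,\tfrac12].
$$

*Proof.* Each $B^lz_p$ has fractional part greater than $2/B$. So the terms with $k=l$ give the displayed sum. By (6), the terms with $k<l$ lie in $w_k2^{k-l}\mathbb Z$, which is contained in $w_lD_l\mathbb Z$. The terms with $k>l$ add up to at most $w_l/2$. ∎

Since $\lfloor B^lz_p\rfloor+1\le2B^l<M_l$, the sum in the lemma determines the vector $\lfloor B^lz\rfloor$.

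#### 4.2.3. Proof of Theorem 4.2

Let $V_q(x)=(U(z),v(z))$ with $z=x+q/Q$. Each $V_q$ is a superposition of size $O(d)$ and depth $O(\log d)$, so together they have size $O(d^2)$.

Let $f$ have modulus $\mu$ and satisfy $\|f\|\le2^e$. Put
$$
m=12\cdot4^{t+1},\qquad l_j=\mu(j+4)+mj,\qquad h_j=B^{-l_j},\qquad\varepsilon_j=2^e(3/4)^j.
$$
Let $\Lambda_{jq}(x)=\Lambda(B^{l_j}(x+q/Q))$. Since $B\equiv1\pmod Q$, this equals $\Lambda(x/h_j+q/Q)$. It vanishes outside the $q$-boxes of mesh $h_j$ and on their boundaries, and it equals 1 on their cores.

Starting from $f_0=f$, we attach to each box $A$ of mesh $h_j$ a multiple $c(A)$ of $\varepsilon_j/(16Q)$ with
$$
|Q\,c(A)-f_j(\xi(A))|\le\varepsilon_j/8.
$$
It is found by approximating $f_j(\xi(A))$ and rounding, in a fixed deterministic way. Then we set
$$
f_{j+1}(x)=f_j(x)-\sum_q\Lambda_{jq}(x)\,c(A_{jq}(x)),\tag{8}
$$
where $A_{jq}(x)$ is the $q$-box of mesh $h_j$ containing $x$. A term is zero if there is no such box.

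*Convergence.* We show by induction that $\|f_j\|\le\varepsilon_j$. Let $|x-x'|\le h_j$ and $i<j$. The points $x$ and $x'$ cannot lie in distinct $q$-boxes of mesh $h_i$. By Lemma 4.4(3), the sum subtracted at stage $i$ therefore differs between them by at most
$$
\tfrac98\varepsilon_i\cdot32\,(h_j/h_i)^\gamma\le36\,\varepsilon_i\,2^{-12(j-i)}.
$$
Summed over $i<j$, this is at most $\varepsilon_j/16$. Also $\operatorname{osc}(f;h_j)\le2^{-j-4}\le\varepsilon_j/16$. Hence $\operatorname{osc}(f_j;h_j)\le\varepsilon_j/8$.

It follows that $|Q\,c(A_{jq}(x))-f_j(x)|\le\varepsilon_j/4$ for every box occurring in (8). By Lemma 3.6(1), $\sum_q\Lambda_{jq}(x)$ lies between $Q/2$ and $Q$. So
$$
|f_{j+1}(x)|\le\varepsilon_j/2+\varepsilon_j/4=\varepsilon_{j+1}.
$$

*The functions $H_q$.* Write $l=l_j$, and define a table $G_{jq}$ of period $w_lD_l$ as follows. For an integer $0\le i<D_l$, it is constant on $w_l[i,i+\frac12]$. The value there is $c(A)$ if $i=\sum_pM_l^{p-1}(\alpha_p+1)$ with $0\le\alpha_p<2B^l$, where $A$ is the box
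$$
\{x:\ B^l(x+q/Q)-\alpha\in[2/B,1]^d\}.
$$
For the other $i$ the value is 0. Between these intervals $G_{jq}$ is linear. Put
$$
H_q(u,v)=\sum_{j\ge0}\mathit{Read}(v)_{l_j}\,G_{jq}(u).
$$
By Lemmas 4.4(1) and 4.5, the $j$th term of $H_q(V_q(x))$ is the $q$th term of the sum in (8). Hence $\sum_qH_q\circ V_q=\sum_j(f_j-f_{j+1})=f$.

*Running time.* We have $\|G_{jq}\|\le\varepsilon_j$, so $O(n+e+1)$ terms give $H_q$ to $n$ digits. The slope of $G_{jq}$ is at most $4\varepsilon_j/w_{l_j}$, and $\log(1/w_l)=O(d(l+1)^2\log B)$. Together with (7), this gives a modulus of $H_q$ bounded by a second-order polynomial.

A value of $G_{jq}$ needs at most two coefficients. A coefficient $c(A)$ needs one approximate value of $f$, polynomially many approximate values of $\Lambda$, and the coefficients of the boxes to which $A$ refers. By Lemma 3.6(2), at most $jQ$ further coefficients occur in the whole recursion. All of them are rationals of polynomial length. ∎

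### 4.3. The optimal number of terms

By Theorems 4.1 and 4.2, every polynomial-time family is a small superposition. We are therefore free to use inner functions of any form.

**Theorem 4.6.** *There is a polynomial-time family $\Phi_0,\dots,\Phi_{2d}\colon[0,1]^d\to[-1,1]$ satisfying Theorem 3.2(2).*

We now let the noise occur and remove it later. If the same table is used in every round, the noise from one gap is a multiple of a single entry $F(a)$. The error at a point is then $\langle c,F\rangle$ for a sparse vector $c$ that does not depend on $F$. In each round, $d+1$ terms remove pieces of $c$, while at most $d$ terms add new ones. The table never grows.

#### 4.3.1. Sharing the work

The terms see $c$ at slightly different points, and must nevertheless remove different pieces. Call $y\mathbf 1_a$ a *$\theta$-piece* if $|y|\le\theta$. Define
$$
K(c;\theta,\tau)=\sum_a\Bigl\lceil\frac{\max\{|c_a|-\tau,\,0\}}{\theta}\Bigr\rceil.
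$$
This is the number of pairs $(a,i)$, $i\in\mathbb N$, with $|c_a|-i\theta>\tau$. Adding a $\theta$-piece to $c$ increases $K$ by at most 1, and halving $\theta$ at most doubles it.

**Lemma 4.7.** *Let $0<4\eta\le\theta$ and $\tau\ge0$. There are maps $\pi_0,\dots,\pi_{2d}$ from vectors to $\theta$-pieces with the following property. Let $z_0,\dots,z_{2d}$ be $\theta$-pieces. Suppose that for $d+1$ values of $q$ there is a vector $c^{(q)}$ with*
$$\|c^{(q)}-c\|_1\le\eta\quad\text{and}\quad\|z_q-\pi_q(c^{(q)})\|_1\le\eta.$$
*Then*
$$
K\Bigl(c-\sum_qz_q;\ \theta,\ \tau+(2Q+5)\eta\Bigr)\le\max\{K(c;\theta,\tau)-1,\ 3Q\}.
$$
*For rational data, $\pi_q(c)$ is computable in time polynomial in their length and in $K(c;\theta,\tau)$.*

*Proof.* Give the pair $(a,i)$ the weight $(|c_a|-i\theta-\tau-\eta)/(4\eta)$, clamped to $[0,1]$. Lay out intervals of these lengths consecutively from 0, in lexicographic order of the pairs.

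If the point $2q$ lies in the half-open interval of $(a,i)$, we say that $q$ *picks* this pair, and put
$$
\pi_q(c)=\operatorname{sgn}(c_a)\min\{\theta,\ |c_a|-i\theta\}\,\mathbf 1_a.\tag{9}
$$
Otherwise $\pi_q(c)=0$. At most $K(c;\theta,\tau)$ pairs have positive weight, which gives the time bound.

Since $4\eta\le\theta$, replacing $c$ by $c^{(q)}$ changes the weights by at most $\frac14$ in total. So each endpoint moves by at most $\frac14$.

Consider the $d+1$ given indices, each picking according to its own $c^{(q)}$. No two pick the same pair, for otherwise its interval with respect to $c$ would have length at least $2-\frac12>1$. Each picked pair satisfies $|c_a|-i\theta>\tau$, and $z_q$ is within $2\eta$ of the piece (9) formed from $c$ itself.

Let $c'$ be the result of subtracting these exact pieces from $c$. The numbers $\min\{\theta,\max\{|c_a|-i\theta,0\}\}$, for $i\ge0$, add up to $|c_a|$. Hence $|c'_a|\le|c_a|$ for all $a$.

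If $k$ pairs at $a$ are counted by $K(c;\theta,\tau)$ and $j$ of them are picked, then $|c'_a|\le(k-j)\theta+\tau$. So $K(c';\theta,\tau)$ is at most $K(c;\theta,\tau)$ minus the number of picks.

The remaining $d$ pieces and the approximation errors give, for every $\tau'\ge0$,
$$
K\Bigl(c-\sum_qz_q;\ \theta,\ \tau'+2Q\eta\Bigr)\le K(c';\theta,\tau')+d.
$$
If the total weight of $c$ is at least $2Q$, then all $d+1$ indices pick a pair, and $\tau'=\tau$ gives the bound $K(c;\theta,\tau)-1$. Otherwise fewer than $2Q$ pairs have weight 1. Then $K(c';\theta,\tau+5\eta)\le K(c;\theta,\tau+5\eta)<2Q$, and we get the bound $2Q+d\le3Q$. ∎

#### 4.3.2. Proof of Theorem 4.6

We apply Lemma 3.5 with $N=Q$, all signs positive, and $n_0=1000d$. Fix $l$ and write $n=n_l$. We pass from $\Phi^0=\Phi^{(l-1)}$ to $\Phi^R=\Phi^{(l)}$ in $R=6Qn\le n^2$ rounds. Put $\eta=2^{-3n}$ and $M=4|\mathbb G_n|\le2^{n^2/100}$, and let
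$$
\theta_r=2^{-\lceil r/(3Q)\rceil},\qquad\tau_r=rn\eta,\qquad P_r=2^{-rn^2},\qquad L_r=2^{(r+1)n},\qquad h_r=P_r/L_{r-1}.
$$
By (a) for the previous level, $\operatorname{Lip}\Phi^0\le L_0$.

*The tables.* Let $\Gamma^r$ have period $P_r$. Divide a period into equal intervals, one for each $a\in\mathbb G_n$. On the interval of $a$, let $\Gamma^r=y\mathbf 1_a$, where $y$ runs at constant speed through $0,\theta_r,-\theta_r,0$. The values of $\Gamma^r$ are exactly the $\theta_r$-pieces, and $\operatorname{Lip}\Gamma^r\le M/P_r$.

Put $\Gamma_l=\sum_{r=1}^R\Gamma^r$. Since $\sum_{r=1}^R\theta_r\le3Q$, condition (b) holds.

*The rounds.* Start from the weights of the standard simplicial (Kuhn) interpolation,
$$
c^0(x)=\int_0^1\mathbf 1_{2^{-n}\lfloor2^nx+s\rfloor}\,ds.
$$
This probability vector has at most $d+1$ nonzero entries, all located within $2^{-n}$ of $x$. Its Lipschitz constant is at most $2d\,2^n$.

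In round $r$, take the maps $\pi_q$ of Lemma 4.7 for $\theta_r$, $\tau_{r-1}$ and $\eta$. For each $q$-box $A$ of mesh $h_r$, choose a multiple $y(A)$ of $\eta P_r/M$ such that, with $\xi=\xi(A)$,
$$
|y(A)-\Phi_q^{r-1}(\xi)|\le P_r,\qquad\bigl\|\Gamma^r(y(A))-\pi_q(c^{r-1}(\xi))\bigr\|_1\le\eta.
$$
To do so, solve the equation exactly within $P_r/2$ of $\Phi_q^{r-1}(\xi)$ and round, in a fixed deterministic way.

Let $b_A$ be the minimum, over the coordinates, of the trapezoid functions that equal 1 on the core of $A$ and fall linearly to 0 at its boundary. Then $\operatorname{Lip}b_A\le B/h_r$. Define
$$
\Phi_q^r=\Phi_q^{r-1}+\sum_Ab_A\cdot\bigl(y(A)-\Phi_q^{r-1}\bigr),\qquad
c^r=c^{r-1}-\sum_q\Gamma^r\circ\Phi_q^r,\tag{10}
$$
where the first sum is over the $q$-boxes of mesh $h_r$.

On $A\cap[0,1]^d$ we have $|y(A)-\Phi_q^{r-1}|\le P_r+L_{r-1}h_r=2P_r$. By induction,
$$
\|\Phi^r-\Phi^{r-1}\|\le2P_r,\qquad\operatorname{Lip}\Phi^r\le(1+2B)L_{r-1}\le L_r.\tag{11}
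$$
This gives (a).

*The error.* For $i<r$ we have $L_ih_r\le P_r$. So, over distance $h_r$, the vector $c^{r-1}$ varies by at most
$$
2d\,2^nh_r+QM\sum_{1\le i<r}P_r/P_i\le(2d+2QM)\,2^{-n^2}\le\eta.
$$
By Lemma 3.6(1), each $x$ lies in the core of a $q$-box $A$ for at least $d+1$ values of $q$, and for these $\Phi_q^r(x)=y(A)$. Thus Lemma 4.7 applies, with $c=c^{r-1}(x)$, $z_q=\Gamma^r(\Phi_q^r(x))$ and $c^{(q)}=c^{r-1}(\xi(A))$. Since $2Q+5\le n$,
$$
K(c^r(x);\theta_r,\tau_r)\le\max\{K(c^{r-1}(x);\theta_r,\tau_{r-1})-1,\ 3Q\}.
$$

Initially $K(c^0(x);1,0)\le d+1\le3Q$. Each halving of $\theta$ raises the bound to $6Q$, and the following $3Q$ rounds bring it back to $3Q$. So $K\le6Q$ throughout, and $K\le3Q$ at the end.

The vector $c^R(x)$ has at most $d+1+QR$ nonzero entries, and $\theta_R=2^{-2n}$. Therefore
$$
\|c^R(x)\|_1\le3Q\,2^{-2n}+(d+1+QR)\,\tau_R\le2^{-n-1}.
$$

By (11), replacing each $\Phi^r$ by $\Phi^R$ in the sum $\sum_{r,q}\Gamma^r\circ\Phi^r_q=c^0-c^R$ changes it by at most
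$$
\sum_r\frac{QM}{P_r}\sum_{i>r}2P_i\le4QRM\,2^{-n^2}\le2^{-n-1}.
$$
Hence $\sum_q\Gamma_l(\Phi_q^{(l)}(x))$ is within $2^{-n}$ of $c^0(x)$. Since $|\langle c^0(x),F\rangle-F(x)|\le\operatorname{osc}(F;2^{-n})$, condition (c) follows.

*Running time.* The map $\Gamma_l$ is explicit. For $\Phi^{(l)}$, list the rounds of all levels up to $l$ in order. There are polynomially many, and consecutive meshes differ by a factor of at least $B^2$.

By (10), the values of $\Phi^r$ and $c^r$ at a point are determined by the numbers $y(A)$ of the boxes containing it. In particular, $y(A)$ is determined by the numbers of the boxes to which $A$ refers. By Lemma 3.6(2), the recursion involves polynomially many boxes.

Each $y(A)$ has polynomial length, because it was rounded. Each round adds polynomially many digits to the exact value of $\Phi^r$ at a rational point, and $c^r$ is a sum of polynomially many values of the tables. Finally, $K\le6Q$ makes each $\pi_q$ computable in polynomial time. This proves (d), with a polynomial independent of $d$. ∎

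### 4.4. Proof of Theorem 3.2

Take the functions $\Phi_q$ of Theorem 4.6, which satisfy part (2). Applying Theorem 4.2 to each of them gives a polynomial-time family $H_{qq'}\in C[0,1]^3$ with
$$
\Phi_q=\sum_{q'=0}^{2d}H_{qq'}\circ V_{q'}.
$$
By Theorem 4.1 with $k=3$, each $H_{qq'}$ is a superposition of constant size, and the functions in these superpositions form a polynomial-time family.

The maps $V_{q'}$ are shared by all $q$ and have total size $O(d^2)$. The $Q^2$ functions $H_{qq'}$, and the balanced trees that add them, contribute $O(d^2)$ further nodes and $O(\log d)$ further depth. This proves part (1). ∎

## 5. Summary and future work

- We treated Kolmogorov's representation as an operator on names that carry a modulus of continuity, and showed that it can be computed in second-order polynomial time, uniformly in the dimension. The representation is exact, has the optimal number $2d+1$ of outer terms, and has size $O(d^2)$.
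- Our inner superpositions have depth $O(\log d)$. For the two-layer shape of (1), Theorem 4.1 needs $8^d$ terms. We do not know whether that shape admits a polynomial-time version with $2d+1$ terms, or even with polynomially many.
- The theorem concerns evaluation of $g$, given access to $f$. It does not say that $g$ can be approximated with few parameters, and our constants and exponents are large. It would be interesting to reduce them, and to decide whether size $o(d^2)$ is possible.

## References

1. J. Actor and M. G. Knepley. An algorithm for computing Lipschitz inner functions in Kolmogorov's superposition theorem. arXiv:1712.08286.
2. V. I. Arnold. On functions of three variables. *Dokl. Akad. Nauk SSSR* 114 (1957), 679–681.
3. V. Brattka. From Hilbert's 13th problem to the theory of neural networks: constructive aspects of Kolmogorov's superposition theorem. In *Kolmogorov's Heritage in Mathematics*, Springer, 2007, 253–280.
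4. J. Braun and M. Griebel. On a constructive proof of Kolmogorov's superposition theorem. *Constr. Approx.* 30 (2009), 653–675.
5. B. L. Fridman. An improvement in the smoothness of the functions in Kolmogorov's theorem on superpositions. *Dokl. Akad. Nauk SSSR* 177 (1967), 1019–1022.
6. F. Girosi and T. Poggio. Representation properties of networks: Kolmogorov's theorem is irrelevant. *Neural Comput.* 1 (1989), 465–469.
7. B. M. Kapron and S. A. Cook. A new characterization of type-2 feasibility. *SIAM J. Comput.* 25 (1996), 117–132.
8. A. Kawamura and S. Cook. Complexity theory for operators in analysis. *ACM Trans. Comput. Theory* 4 (2012), Article 5. arXiv:1305.0453.
9. A. N. Kolmogorov. On the representation of continuous functions of several variables by superpositions of continuous functions of a smaller number of variables. *Dokl. Akad. Nauk SSSR* 108 (1956), 179–182.
10. A. N. Kolmogorov. On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition. *Dokl. Akad. Nauk SSSR* 114 (1957), 953–956.
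11. K.-I Ko. *Complexity Theory of Real Functions*. Birkhäuser, 1991.
12. M.-J. Lai and Z. Shen. The Kolmogorov superposition theorem can break the curse of dimensionality when approximating high dimensional functions. arXiv:2112.09963.
13. G. G. Lorentz. Metric entropy, widths, and superpositions of functions. *Amer. Math. Monthly* 69 (1962), 469–485.
14. H. Montanelli and H. Yang. Error bounds for deep ReLU networks using the Kolmogorov–Arnold superposition theorem. arXiv:1906.11945.
15. M. Nakamura, R. Mines and V. Kreinovich. Guaranteed intervals for Kolmogorov's theorem (and their possible relation to neural networks). *Interval Computations* 3 (1993), 183–199.
16. P. A. Ostrand. Dimension of metric spaces and Hilbert's problem 13. *Bull. Amer. Math. Soc.* 71 (1965), 619–622.
17. J. Schmidt-Hieber. The Kolmogorov–Arnold representation theorem revisited. *Neural Networks* 137 (2021), 119–126.
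18. L. Song, Z. Cheng, J. D. Toscano and L.-L. Wang. Explicit construction of approximate Kolmogorov superpositions with $C^2$ smoothness. arXiv:2508.04392.
19. Y. Sternfeld. Dimension, superposition of functions and separation of points, in compact metric spaces. *Israel J. Math.* 50 (1985), 13–53.
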